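\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\EL}{E_{\mathrm{LUR}}}
\newcommand{\EM}{E_{\mathrm{MLUR}}}
\DeclareMathOperator{\dist}{dist}

\title{Weakly LUR norms with prescribed exceptional sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
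Let $A\subset D$ be $\sigma$-compact cones in a separable real or complex
Banach space without the Schur property. We construct a uniformly
G\^ateaux smooth, weakly locally uniformly rotund norm which fails to be
midpoint locally uniformly rotund exactly on $A$ and fails to be locally
uniformly rotund exactly on $D$. Such norms approximate every equivalent
norm. In particular, midpoint local uniform rotundity can fail throughout
a dense subspace, and a norm can be both weakly LUR and MLUR without being
LUR. Each of these possibilities characterises the failure of the Schur
property. Without smoothness, we obtain dense exceptional sets in every
LUR-renormable non-Schur space. Density cannot be improved to second
category, since every weakly LUR norm on the Lorentz space $d(w,1)$ is
LUR on a residual set.
\end{abstract}
\maketitle

\section{Introduction}

Local uniform rotundity (LUR), its weak variant (wLUR) and its midpoint
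variant (MLUR) are conditions imposed at each point of the unit sphere.
A single point is therefore enough to tell them apart. A finer comparison
asks at which sets of points a wLUR norm can lose the other two
properties, and whether the two losses can be controlled separately.

Draga \cite{Draga} showed that wLUR does not imply LUR under renorming
in any infinite-dimensional space with separable dual. For real spaces in
this class, De Bernardi, Preti, and Somaglia \cite[Theorem~3.4]{DBPS}
found Fr\'echet smooth, weakly uniformly rotund (WUR) norms which are
not MLUR. Draga and Kania \cite{DK} then identified the exact obstruction:
a separable space has a G\^ateaux smooth wLUR renorming which is not MLUR
precisely when it is not a Schur space. Their proof exhibits the failure
of MLUR along one line. We show that, under the same hypothesis, both
sets of bad points can be prescribed and can be dense, and that the
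smoothness can be made uniform.

By a \emph{cone} we mean a possibly empty subset of $X\setminus\{0\}$
which is stable under multiplication by non-zero scalars. For an
equivalent norm $N$, let $\EL(N)$ and $\EM(N)$ be the cones of points at
which $N$ is not LUR and not MLUR, respectively. One always has
$\EM(N)\subset\EL(N)$.

\begin{maintheorem}\label{thm:main}
For a non-zero separable Banach space $X$, real or complex, the following
conditions are equivalent:
\begin{enumerate}
\item $X$ fails the Schur property;
\item some equivalent uniformly G\^ateaux smooth wLUR norm on $X$ is MLUR
at no non-zero point of a dense linear subspace;
\item some equivalent uniformly G\^ateaux smooth norm on $X$ is both wLUR
and MLUR, but is not LUR;
\item for all $\sigma$-compact cones $A\subset D$ in $X$ there is an
equivalent uniformly G\^ateaux smooth wLUR norm $N$ with
\[
 \EM(N)=A,\qquad \EL(N)=D.
\]
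\end{enumerate}
\end{maintheorem}

Norms with few MLUR points have been constructed before, either without
wLUR or on special spaces. Godun, Lin, and Troyanski \cite{GLT} renormed
every separable space so that its sphere has at most countably many MLUR
points. By \cite[Theorem~3.9]{DBPS}, every infinite-dimensional separable
real space has a rotund norm whose MLUR points form a porous subset of the
sphere. Both results apply to $\ell_1$, so neither can give wLUR in
general. Guirao, Montesinos, and Zizler \cite[Theorem~2.4]{GMZ} obtained
WUR norms without MLUR points on infinite-dimensional separable
polyhedral spaces. We know of no earlier result which prescribes the
exceptional sets, or which gives (2) or (3) in all separable non-Schur
spaces.

Theorem~\ref{thm:main} comes from the following approximation theorem.

\begin{maintheorem}\label{thm:approximation}
Let $p$ be an equivalent norm on a separable non-Schur space $X$, let
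$A\subset D$ be $\sigma$-compact cones, and let $\eta>0$. There is a wLUR
norm $N$ such that
\[
 p\leqslant N\leqslant(1+\eta)p,\qquad \EM(N)=A,\qquad \EL(N)=D,
\]
and $N$ has each of the following properties that $p$ has: G\^ateaux,
uniform G\^ateaux, Fr\'echet, and uniform Fr\'echet smoothness. If $X^*$
is separable, $N$ can in addition be taken WUR.
\end{maintheorem}

Unlike the approximation theorem of \cite{DK}, this requires no rotundity
of $p$. It also contains \cite[Theorem~3.4]{DBPS}. For example, $\ell_2$
has a uniformly Fr\'echet smooth WUR norm which is LUR at every infinitely
supported vector and MLUR at no finitely supported one.

From \cite{DK} we take two ideas: the use of the weakly compact hull of a
weakly null sequence, and averaging over rotations. The weighted
Hilbert-space term is as in \cite{Draga}. Instead of enlarging a ball, we
sum countably many convex functions resembling distances to weakly compact
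sets, in the spirit of the usual proof of Kadec's renorming theorem
\cite[Chapter~II]{DGZ}. The main difficulty is to make all the summands
asymptotically constant on segments of a common length issuing from a
point of $D$, while they still force norm convergence outside $D$. This
is done in Lemma~\ref{lem:tests}. To separate $A$ from $D$ we use
one-sided segments and a version of the convex unconditionality theorem
of Argyros, Mercourakis, and Tsarpalias \cite{AMT}.

A different construction gives dense exceptional sets without
separability. Fix an equivalent norm $p$ and put
\[
 \angle(x,y)=\min_{|\lambda|=1}
 p\Bigl(\frac{x}{p(x)}-\lambda\frac{y}{p(y)}\Bigr)\qquad(x,y\neq0).
\]
This is a metric on the set of lines through the origin. Call a cone
\emph{$\sigma$-discrete} if its lines form a countable union of uniformly
separated sets. This notion does not depend on $p$. The next result
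strengthens the non-separable theorem of \cite{DK}.

\begin{maintheorem}\label{thm:general}
For a non-zero Banach space $X$, real or complex, the following conditions
are equivalent:
\begin{enumerate}
\item $X$ is LUR-renormable and fails the Schur property;
\item $X$ has an equivalent wLUR norm $N$ with $\EM(N)$ dense in $X$;
\item $X$ has an equivalent wLUR and MLUR norm $N$ with $\EL(N)$ dense
in $X$.
\end{enumerate}
If they hold and $A\subset D$ are $\sigma$-discrete cones, then the wLUR
norms $N$ with $\EM(N)=A$ and $\EL(N)=D$ are dense among the equivalent
norms.
\end{maintheorem}

Failure of the Schur property does not suffice to make the exceptional
sets large in the sense of category. In this respect
Theorems~\ref{thm:main} and \ref{thm:general} are sharp.

\begin{maintheorem}\label{thm:category}
\leavevmode
\begin{enumerate}
\item The Lorentz sequence space $d(w,1)$ fails the Schur property, but
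every equivalent wLUR norm on it is LUR on a dense $G_\delta$ subset of
its unit sphere.
\item If a separable space has an infinite-dimensional subspace with
separable dual, then it has an equivalent uniformly G\^ateaux smooth wLUR
norm whose MLUR points are nowhere dense in the unit sphere.
\end{enumerate}
\end{maintheorem}

\section{Preliminaries}

The scalar field is $\F\in\{\R,\mathbb C\}$, and
$\T=\{\lambda\in\F:|\lambda|=1\}$. Throughout, $p$ is an equivalent norm
on the Banach space $X$, with closed unit ball $B_p$ and sphere $S_p$.
Distances and dual norms refer to $p$. Density of a set of norms refers to
uniform convergence on bounded sets. Convex functions on $X$ are always
assumed bounded, hence Lipschitz, on bounded sets.

Let $N$ be an equivalent norm and $x\neq0$. We say that $N$ is \emph{LUR
at $x$} if $N(x_n)\to N(x)$ and $N(x_n+x)\to2N(x)$ imply $x_n\to x$, and
\emph{wLUR at $x$} if they imply $x_n\weakto x$. It is \emph{MLUR at $x$}
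if $N(x\pm h_n)\to N(x)$ implies $h_n\to0$. Omitting the point means that
the property holds at every $x\neq0$. The norm is \emph{WUR} if
$x_n-y_n\weakto0$ whenever $x_n,y_n\in S_N$ and $N(x_n+y_n)\to2$.

For a convex function $F$ put
\[
 \Delta_F(x,y)=F(x)+F(y)-2F\Bigl(\frac{x+y}2\Bigr)\geqslant0.
\]
A bounded sequence $(x_n)$ is \emph{$F$-extremal at $x$} if
$\Delta_F(x,x_n)\to0$. We use three standard facts.
\begin{itemize}
\item[(E1)] A sequence extremal for a sum of convex functions is extremal
for each summand. If $\theta\geqslant0$ is convex, then
$\Delta_{\theta^2}(x,y)\geqslant\frac12(\theta(x)-\theta(y))^2$. If $T$
is a linear map into a Hilbert space, then
$\Delta_{\|T\cdot\|^2}(x,y)=\frac12\|Tx-Ty\|^2$.
\item[(E2)] A sequence is $N^2$-extremal at $x$ if and only if
$N(x_n)\to N(x)$ and $N(x_n+x)\to2N(x)$. Moreover, $N(x\pm h_n)\to N(x)$
if and only if both $(x+h_n)$ and $(x-h_n)$ are $N^2$-extremal at $x$;
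use $3x=(2x\pm h_n)+(x\mp h_n)$.
\item[(E3)] The function $\gamma(t)=(1-t)F(x)+tF(y)-F(x+t(y-x))$ is
concave and non-negative on $[0,1]$, so $\max\gamma\leqslant3\gamma(t)$
for $t\in[\frac13,\frac23]$. Also $\Delta_F(x,y)=2\gamma(\frac12)$. In
particular, if $(x_n)$ is $F$-extremal at $x$, so is $(x+t(x_n-x))$ for
$0<t\leqslant1$.
\end{itemize}

We treat the four kinds of smoothness together. For a convex function
$\varphi$ and non-empty bounded sets $S,H\subset X$, let
\[
 \omega_{S,H}(\varphi)=\inf_{t>0}\ \sup_{x\in S,\,h\in H}
 \frac{\varphi(x+th)+\varphi(x-th)-2\varphi(x)}t .
\]
By convexity the infimum is the limit as $t\downarrow0$. G\^ateaux
smoothness means that $\omega_{S,H}(\varphi)=0$ whenever $S$ and $H$ are
singletons. For uniform G\^ateaux smoothness $S$ is arbitrary, for
Fr\'echet smoothness $H$ is arbitrary, and for uniform Fr\'echet
smoothness both are. For a norm, one considers only subsets $S$ of its
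sphere. Fix any collection of these four properties which $p$ has. We
call a convex function, or a norm, \emph{smooth} if it has all the
properties in this collection. Write $\omega$ for $\omega_{S,H}$.
\begin{itemize}
\item[(S1)] The functional $\omega$ is subadditive, and
$\limsup_k\omega(\varphi_k)\leqslant\omega(\varphi)$ if
$\varphi_k\to\varphi$ uniformly on bounded sets. Both facts are immediate
from the definition.
\item[(S2)] Let $G\colon\R^m\to\R$ be convex and non-decreasing in each
variable, with locally Lipschitz gradient. Taylor's formula gives
$\omega(G(\varphi_1,\dots,\varphi_m))\leqslant\sum_ic_i\omega(\varphi_i)$,
where $c_i$ bounds $\partial_iG$ on the image of $S$.
\item[(S3)] Given smooth convex functions $\varphi_k\geqslant0$ and
$\tau>0$, choose $c_k>0$ with $c_k\varphi_k\leqslant2^{-k}\tau$ on
$2kB_p$. Then $\sum_kc_k\varphi_k$ converges uniformly on bounded sets and
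is at most $\tau$ on $2B_p$. It is smooth, by (S1) applied to its tails.
\end{itemize}

The first lemma converts a convex function into a norm. We average over
dilations as well as rotations, because uniform G\^ateaux smoothness by
itself gives no uniform control in the radial direction.

\begin{lemma}\label{lem:average}
Let $0<\tau\leqslant\frac12$, and let $\Phi\geqslant p$ be a smooth convex
function with $\Phi\leqslant p+\tau$ on $2B_p$. Let $\mu$ be the Haar
measure of $\F\setminus\{0\}$, restricted to
$\Omega=\{\lambda:1\leqslant|\lambda|\leqslant e^\tau\}$ and normalised.
There is a smooth norm $N$ with
$p\leqslant N\leqslant e^\tau(1-\tau)^{-1}p$ and the following properties.
\begin{enumerate}
\item If $x\in S_N$, $(h_n)$ is bounded, and
$\Phi(\lambda x+\lambda h_n)\to\Phi(\lambda x)$ for all
$\lambda\in\Omega$, then $N(x+h_n)\to1$.
\item If $N(x_n)\to1$, $N(y_n)\to1$ and $N(x_n+y_n)\to2$, then
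$\int\Delta_\Phi(\lambda x_n,\lambda y_n)\,d\mu(\lambda)\to0$. In
particular, if $(x_n)$ is $N^2$-extremal at $x\in S_N$, then for some
$\lambda\in\Omega$ a subsequence of $(\lambda x_n)$ is $\Phi$-extremal at
$\lambda x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi_0(v)$ be the mean of $\Phi(\zeta v)$ over $\zeta\in\T$, and put
\[
 \Psi(v)=\int_\Omega\Phi(\lambda v)\,d\mu(\lambda)
 =\frac1\tau\int_0^\tau\Phi_0(e^sv)\,ds.
\]
This function is convex and $\T$-invariant. We have $\Psi\geqslant p$
everywhere and $\Psi\leqslant e^\tau p+\tau$ on $B_p$. Thus
$\{\Psi\leqslant1\}$ is the unit ball of a norm $N$ with the stated
bounds. Since $\Psi(0)\leqslant\tau$, we have $S_N=\{\Psi=1\}$, and
convexity along rays gives
\begin{equation}\label{eq:ray}
 (1-\tau)|N(v)-1|\leqslant|\Psi(v)-1|\qquad(v\in X).
\end{equation}
Assertion (1) follows from \eqref{eq:ray} and dominated convergence. As
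$\Psi$ is Lipschitz on bounded sets, $N(v_n)\to1$ implies $\Psi(v_n)\to1$.
Under the hypothesis of (2), therefore, $\Delta_\Psi(x_n,y_n)\to0$, which
is the first claim. For the second, pass to a subsequence along which the
integrands tend to zero almost everywhere.

Dominated convergence gives
$\omega_{S,H}(\Psi)\leqslant\int\omega_{\lambda S,\lambda H}(\Phi)\,d\mu$,
so $\Psi$ is smooth. Furthermore,
\[
 \frac d{ds}\Psi(e^sv)=\Lambda(e^sv),\qquad\text{where}\quad
 \Lambda(v)=\frac{\Phi_0(e^\tau v)-\Phi_0(v)}\tau .
\]
The function $\Lambda$ is Lipschitz on bounded sets, and
$\Lambda(x)\geqslant\Psi(x)-\Psi(0)\geqslant\frac12$ on $S_N$. For
$x\in S_N$ and small $u$, put $s=-\log N(x+u)=O(p(u))$. Then
$1=\Psi(e^s(x+u))=\Psi(x+u)+s\Lambda(x)+O(p(u)^2)$. Hence
\[
 N(x+u)=1+\frac{\Psi(x+u)-\Psi(x)}{\Lambda(x)}+O(p(u)^2),
\]
uniformly in $x\in S_N$. Thus
$\omega_{S,H}(N)\leqslant2\omega_{S,H}(\Psi)$ for $S\subset S_N$.
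\end{proof}

Let $\mathcal I$ consist of the three intervals $\{0\}$, $[0,1]$ and
$[-1,1]$. For a weakly null sequence $(y_n)$ and $I\in\mathcal I$, put
\[
 K((y_n),I)=\Bigl\{\sum_na_ny_n:\ a_n\in I,\ \sum_n|a_n|\leqslant1\Bigr\}.
\]

\begin{lemma}\label{lem:compact}
The set $K=K((y_n),I)$ is convex and weakly compact, and contains $0$. If
$I\neq[-1,1]$ and $k_m\weakto k$ in $K$, then $\dist(k_m-k,K)\to0$.
\end{lemma}
\begin{proof}
As in \cite[Lemma~2.2]{DK}, the map $a\mapsto\sum a_ny_n$ is
weak$^*$-to-weak continuous on $\ell_1$, and the admissible coefficients
form a weak$^*$ compact convex set. For the second claim, let $I=[0,1]$
and $k_m=\sum_na^m_ny_n$. It is enough to consider subsequences along
which $a^m\to a$ coordinatewise. Then $k=\sum a_ny_n$, and
$\|(a-a^m)^+\|_1\to0$ by dominated convergence. So $k_m-k$ differs by a
norm null sequence from $\sum_n(a^m_n-a_n)^+y_n\in K$.
\end{proof}

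Call a set $K$ \emph{pointed} if $\dist(h_k,K)\to0$ and
$\dist(-h_k,K)\to0$ together imply $h_k\to0$. Over the reals, the next
lemma follows from convex unconditionality \cite{AMT}. We need complex
coefficients as well, so we include a proof. It is the Ramsey argument
used for Elton's theorem in \cite{Odell}.

\begin{lemma}\label{lem:pointed}
If $X$ fails the Schur property, there is a weakly null basic sequence
$(z_i)\subset S_p$ with the following property. Whenever
$y_n=\sum_{i\in E_n}c_iz_i$, where the sets $E_n\subset\N$ are pairwise
disjoint and $\sup_n\sum_{i\in E_n}|c_i|<\infty$, the sequence $(y_n)$ is
weakly null and $K((y_n),[0,1])$ is pointed.
\end{lemma}
\begin{proof}
By the Bessaga--Pe{\l}czy\'nski selection principle, there is a weakly
null basic sequence $(z_i)\subset S_p$. Fix $Z\subset\mathbb C$ and
$\varepsilon>0$. For finite $J\subset\N$, let $G(J)$ be the set of
$g\in B_{X^*}$ with $g(z_i)\in Z$ for all $i\in J$.

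\emph{Claim.} Every infinite $M\subset\N$ contains an infinite set
$L=\{l_1<l_2<\dots\}$ with this property: if $J\subset L$ is finite,
$G(J)\neq\varnothing$ and $k\in\N$, then some $g\in G(J)$ satisfies
$|g(z_i)|\leqslant\varepsilon$ for all $i\in\{l_1,\dots,l_k\}\setminus J$.

For $W\subset B_{X^*}$, call an infinite set $\{n_0<n_1<\dots\}$
\emph{$W$-good} if, for every $r\geqslant0$, the set
$W\cap G(\{n_1,\dots,n_r\})$ is empty or contains some $g$ with
$|g(z_{n_0})|\leqslant\varepsilon$. This is a closed condition. By the
Galvin--Prikry theorem \cite{GP}, every infinite set has an infinite
subset $\{m_1<m_2<\dots\}$ whose infinite subsets are either all $W$-good
or all not $W$-good. Suppose the latter. For fixed $s$, the sets
$\{m_i,m_{s+1},m_{s+2},\dots\}$ with $i\leqslant s$ fail the condition at
certain integers $r_i$. Let $r=\max r_i$. Then
$W\cap G(\{m_{s+1},\dots,m_{s+r}\})$ is non-empty, and any element $g_s$
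of it satisfies $|g_s(z_{m_i})|>\varepsilon$ for all $i\leqslant s$. A
weak$^*$ cluster point of $(g_s)$ contradicts $z_i\weakto0$. So the first
alternative holds.

Put $M_0=M$. Given $M_{k-1}$ and $L_{k-1}=\{l_1,\dots,l_{k-1}\}$, choose
an infinite $M_k\subset M_{k-1}\setminus L_{k-1}$ all of whose infinite
subsets are good for each of the finitely many sets
\[
 W_{J'}=\{g\in G(J'):|g(z_i)|\leqslant\varepsilon
 \text{ for }i\in L_{k-1}\setminus J'\},\qquad J'\subset L_{k-1}.
\]
Let $l_k=\min M_k$. The claim follows by induction on $k$. If $l_k\in J$,
the step is trivial. Otherwise use $W_{J\cap L_{k-1}}$-goodness of an
infinite subset of $M_k$ which begins with $l_k$, followed by the
elements of $J$ greater than $l_k$.

Fix $\delta>0$ and put $\varepsilon=\delta^2/200$. Divide the plane into
eight sectors of angle $\pi/4$. The conclusion of the claim passes to
infinite subsets of $L$. We may therefore choose one $L$ which works for
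all eight intersections $Z$ of a sector with
$\{|\zeta|\geqslant\delta\}$. For $a,b\in\ell_1$ supported in $L$, with
$|a_i|\leqslant|b_i|$ and $\|b\|_1\leqslant1$, we then have
\begin{equation}\label{eq:unconditional}
 p\Bigl(\sum a_iz_i\Bigr)>2\delta\quad\Longrightarrow\quad
 p\Bigl(\sum b_iz_i\Bigr)\geqslant\frac{\delta^2}{200}.
\end{equation}
To see this, we may assume that the supports are finite. Let
$f\in B_{X^*}$ norm $\sum a_iz_i$. The sum of $|b_i|$ over the indices
with $|f(z_i)|\geqslant\delta$ is at least $\delta$. Hence there is
$J\subset L$ with $\sum_J|b_i|\geqslant\delta/64$ on which the $b_i$ lie
in one sector and the $f(z_i)$ lie in one set $Z$. Take $g\in G(J)$ from
the claim, with $l_k$ beyond the support of $b$. The numbers $b_ig(z_i)$,
$i\in J$, lie in a sector of angle $\pi/2$. Thus
$|g(\sum b_iz_i)|\geqslant\delta^2/(64\sqrt2)-\varepsilon
\geqslant\delta^2/200$.

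Pass to a diagonal subsequence, so that for each $\delta=1/j$ the
implication \eqref{eq:unconditional} holds on some tail. Let $(y_n)$ be
as in the statement. It is weakly null because the $E_n$ are disjoint.
After scaling, $\sum_{E_n}|c_i|\leqslant\frac12$. Suppose that
$h_k-\sum_n\alpha^k_ny_n\to0$ and $h_k+\sum_n\beta^k_ny_n\to0$, where
$\alpha^k,\beta^k$ are non-negative elements of $B_{\ell_1}$. For
$i\in E_n$ put $a^k_i=\alpha^k_nc_i$ and
$b^k_i=(\alpha^k_n+\beta^k_n)c_i$, and let the other coordinates be zero.
Then $\sum_ib^k_iz_i\to0$. Since $(z_i)$ is basic, $b^k$ and $a^k$ tend to
zero coordinatewise. We may thus discard any fixed initial segment, and
\eqref{eq:unconditional} gives $\limsup_kp(h_k)\leqslant2/j$ for every $j$.
\end{proof}

\section{Flattening convex functions along weakly null sequences}

We need a smooth substitute for the maximum. For $\delta>0$ let
$\chi_\delta(t)=|t|$ if $|t|\geqslant\delta$, and
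$\chi_\delta(t)=(t^2+\delta^2)/(2\delta)$ otherwise. Put
$M_\delta(u,v)=\frac12(u+v+\chi_\delta(u-v))$. This function is convex and
has a Lipschitz gradient whose coordinates lie in $[0,1]$. Moreover,
\[
 \max\{u,v\}\leqslant M_\delta(u,v)\leqslant\max\{u,v\}+\delta,
\]
with equality on the left when $|u-v|\geqslant\delta$.

In the next proof, finite families of supporting functions are raised by
rapidly decreasing amounts. This device is familiar from the construction
of norms which depend locally on finitely many coordinates; see, for
instance, \cite{DHR}. We nest the smooth maxima so that smoothness is
retained on the whole space.

\begin{lemma}\label{lem:distance}
Let $C\subset X$ be non-empty, convex and weakly compact, let
$D_1,D_2,\dots$ be compact, and let $\varepsilon>0$. There are a smooth
convex function $d$ and numbers $r_i>0$ such that
\[
 \dist(\cdot,C)\leqslant d\leqslant\dist(\cdot,C)+\varepsilon
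\]
and the restriction of $d$ to each $D_i+r_iB_p$ is weakly continuous.
\end{lemma}
\begin{proof}
The function $\tilde p=M_{\varepsilon/6}(p,\varepsilon/3)$ lies between
$p$ and $p+\varepsilon/2$. It is constant near zero, so it is smooth by
(S2) and the homogeneity of $p$. Put
$\varphi(v)=\min_{c\in C}\tilde p(v-c)$, and choose a minimiser $c(v)$ for
each $v$. The function $\varphi$ is convex and $1$-Lipschitz. It is
smooth, because $\omega_{S,H}(\varphi)\leqslant\omega_{S',H}(\tilde p)$
for $S'=\{v-c(v):v\in S\}$.

Let $\delta_k=5^{-k}\varepsilon/2$. By compactness there are
$1$-Lipschitz real affine minorants $\ell_1,\dots,\ell_m$ of $\varphi$
whose maximum is at least $\varphi-\delta_k/2$ on $D_k$. For large
$\beta$, the function
\[
 P_k=\frac1\beta\log\Bigl(\frac1m\sum_{j=1}^me^{\beta\ell_j}\Bigr)
\]
satisfies $P_k\leqslant\varphi$ on $X$ and $P_k\geqslant\varphi-\delta_k$
on $D_k$. It is convex, smooth, $1$-Lipschitz and weakly continuous.

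For $n\in\N$, set $\varphi^n_{n+1}=\varphi$ and
$\varphi^n_k=M_{\delta_k}(P_k+4\delta_k,\varphi^n_{k+1})$ for
$k=n,\dots,1$. Backward induction gives
$\varphi\leqslant\varphi^n_k\leqslant\varphi+5\delta_k$. Since $M_\delta$
is $1$-Lipschitz in each variable,
$|\varphi^{n'}_k-\varphi^n_k|\leqslant5\delta_{n+1}$ for
$n'\geqslant n\geqslant k$. The limits $\varphi_k=\lim_n\varphi^n_k$ are
convex and satisfy
\[
 \varphi\leqslant\varphi_k\leqslant\varphi+5\delta_k,\qquad
 \varphi_k=M_{\delta_k}(P_k+4\delta_k,\varphi_{k+1}).
\]
Put $d=\varphi_1$. The required bounds hold. By (S2),
$\omega(\varphi_k)\leqslant\omega(\varphi_{k+1})$, so (S1) gives
$\omega(d)\leqslant\limsup_k\omega(\varphi_k)\leqslant\omega(\varphi)$.
Thus $d$ is smooth. Finally, let $r_i=\delta_i/2$. On $D_i+r_iB_p$ we have
\[
 P_i+4\delta_i\geqslant\varphi+2\delta_i\geqslant\varphi_{i+1}+\delta_i,
\]
so $\varphi_i=P_i+4\delta_i$ there. On this set $d$ is therefore a
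continuous function of $P_1,\dots,P_i$.
\end{proof}

For the next lemma, $X$ is separable and fails the Schur property. Choose
$(f_l)\subset B_{X^*}$ separating the points of $X$, and norm dense in
$B_{X^*}$ if $X^*$ is separable. Take $(z_i)$ from
Lemma~\ref{lem:pointed} and a bijection $\kappa\colon\N^2\to\N$. Define
\[
 Tx=(2^{-l}f_l(x))_l\in\ell_2,\qquad
 R_nx=\sum_{l=1}^\infty2^{-l}f_l(x)z_{\kappa(n,l)}.
\]
The operator $T$ is compact and injective. The $R_n$ are linear
contractions with $R_nx\weakto0$ for every $x$. Since $(z_i)$ is
normalised and basic,
\begin{equation}\label{eq:lower}
 \inf_np(R_nx)>0\qquad(x\neq0).
\end{equation}
Write $K(x,I)=K((R_nx),I)$. Then $K(x,[0,1])$ is pointed, and
\begin{equation}\label{eq:K}
 K(\lambda x,I)=\lambda K(x,I),\qquad
 K(y,I)\subset K(x,I)+p(x-y)B_p.
\end{equation}

Let $A_i\subset D_i$ be two increasing sequences of compact sets, with
unions $A$ and $D$. Put
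\[
 I(x)=\begin{cases}
 [-1,1],&x\in A,\\ [0,1],&x\in D\setminus A,\\ \{0\},&x\notin D,
 \end{cases}
\]
and define $I_i(x)$ in the same way from $A_i$ and $D_i$. Thus
$I_i(x)\subset I_{i+1}(x)\subset I(x)$. Call a function $\theta$
\emph{$(i,t)$-flat} if
\[
 \theta(a+sR_na)\longrightarrow\theta(a)
 \qquad(a\in D_i,\ s\in tI_i(a)).
\]
A function $d$ supplied by Lemma~\ref{lem:distance} is $(i,t)$-flat for
small $t$, but the admissible $t$ depends on $d$. The point of the next
lemma is that $t_i$ does not depend on $\theta$.

\begin{lemma}\label{lem:tests}
There are a countable family $\Theta$ of non-negative smooth convex
functions and numbers $t_i>0$ with the following properties.
\begin{enumerate}
\item Every $\theta\in\Theta$ is $(i,t_i)$-flat for every $i$.
\item Let $(x_n)$ be bounded, $Tx_n\to Tx$, and $\theta(x_n)\to\theta(x)$
for all $\theta\in\Theta$. Then $x_n\weakto x$. If $x\notin A$, then also
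$\dist(x_n-x,K(x,I(x)))\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a countable dense set $Q\subset X$, and an increasing sequence of
non-empty compact convex sets $H_m\supset D_m$ with dense union. For each
$j$, choose a finite $1/j$-net $Y_j$ of $D_j$, and let
\[
 \mathcal K_j=\{K(y,I):y\in Y_j\cup\{0\},\ I\in\mathcal I\}.
\]
For $m\geqslant j$ and $K\in\mathcal K_j$, let $d_{j,m,K}$ be given by
Lemma~\ref{lem:distance} for $C=H_m+K$ and $\varepsilon=1/j$. To each
tuple $(j,m,K,y,L)$ with $y\in Q$ and $L\in\N$ associate the functions
\[
 d=d_{j,m,K},\qquad \psi(v)=\frac4j+L\|T(v-y)\|^2,\qquad
 \theta=M_{1/j}(d,\psi).
\]
Call the tuple \emph{admissible} if $\theta$ is $(j,1)$-flat. Let $\Theta$
consist of the functions $\theta$ arising from admissible tuples. They are
smooth by (S2). Note that $\psi$ is weakly sequentially continuous, and
that $\theta=\psi$ wherever $\psi\geqslant d+1/j$. In particular,
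\begin{equation}\label{eq:switch}
 d(v)\leqslant3/j\quad\Longrightarrow\quad\theta(v)=\psi(v).
\end{equation}

We prove (1). Only finitely many functions $d_{j,m,K}$ have $m<i$. Choose
$t_i\in(0,1]$ so that all of these are $(i,t_i)$-flat and
$t_ip\leqslant1/i$ on $D_i$. Consider an admissible tuple. If
$i\leqslant j$, then $(j,1)$-flatness implies $(i,t_i)$-flatness. If
$m<i$, then $d$ and $\psi$ are $(i,t_i)$-flat, and hence so is $\theta$.
Finally, let $j<i\leqslant m$, $a\in D_i$ and $|s|\leqslant t_i$. Then
$a\in H_m+K$, so $d(a+sR_na)\leqslant1/i+1/j$. By \eqref{eq:switch},
$\theta=\psi$ at all these points, and flatness follows.

For (2), fix $x$ and $j$. We first find an admissible tuple, with first
entry $j$, such that
\begin{equation}\label{eq:target}
 \theta(x)\leqslant6/j,\qquad K\subset K(x,I(x))+j^{-1}B_p.
\end{equation}
If $x\in D_j$, choose $y_0\in Y_j$ with $p(x-y_0)\leqslant1/j$ and put
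$K=K(y_0,I_j(x))$. Otherwise put $K=\{0\}$. The inclusion in
\eqref{eq:target} follows from \eqref{eq:K}. Choose $m\geqslant j$ with
$\dist(x,H_m)\leqslant1/j$. This determines $d$, and $d(x)\leqslant2/j$.

Let $V$ be an open ball about $x$, of radius at most $1/j$, which misses
$A_j$ if $x\notin A_j$ and misses $D_j$ if $x\notin D_j$. By compactness
and injectivity of $T$, there is $c>0$ with $\|T(a-x)\|\geqslant2c$ for
all $a\in D_j\setminus V$. Let $b$ bound $d$ on the bounded set
$\{a+sR_na:a\in D_j,\ |s|\leqslant1,\ n\in\N\}$. Choose $L$ with $Lc^2>b$,
and then $y\in Q$ with
\[
 \|T(x-y)\|\leqslant c,\qquad L\|T(x-y)\|^2\leqslant1/j.
\]
Now $\psi(x)\leqslant5/j$, so $\theta(x)\leqslant6/j$. To check
admissibility, let $a\in D_j$ and $s\in I_j(a)$. If $a\in V$, then
$x\in D_j$ and $s\in I_j(x)$. Hence $a$ and $a+sR_ny_0$ belong to $H_m+K$.
As $p(a-y_0)\leqslant2/j$, both $d(a)$ and $d(a+sR_na)$ are at most $3/j$,
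and \eqref{eq:switch} applies. If $a\notin V$, then
$\psi(a+sR_na)\to\psi(a)>b+4/j$. In either case $\theta=\psi$ at $a$, and
at $a+sR_na$ for large $n$. So the tuple is admissible.

Let $(x_n)$ be as in (2). Since $\theta\geqslant\dist(\cdot,H_m+K)$,
\eqref{eq:target} allows us to write, for large $n$,
\begin{equation}\label{eq:decomposition}
 x_n=h_n+k_n+u_n,\qquad h_n\in H_m,\quad k_n\in K(x,I(x)),\quad
 p(u_n)\leqslant8/j.
\end{equation}
Thus, for every $j$, the set $\{x_n:n\in\N\}$ lies within distance $8/j$
of a weakly compact set. By Grothendieck's lemma
\cite[Chapter~XIII]{Diestel}, it is relatively weakly compact. As $T$ is
injective and $Tx_n\to Tx$, we get $x_n\weakto x$.

Suppose that $x\notin A$. Every subsequence has a further subsequence
along which $h_n\to h$ in norm and $k_n\weakto k$ in
\eqref{eq:decomposition}. Then $u_n\weakto x-h-k$, so
$p(x-h-k)\leqslant8/j$. Consequently
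$\limsup p(x_n-x-(k_n-k))\leqslant16/j$ along this subsequence.
Lemma~\ref{lem:compact} now shows that
$\limsup_n\dist(x_n-x,K(x,I(x)))\leqslant16/j$ for the whole sequence.
Since $j$ was arbitrary, (2) follows.
\end{proof}

The remaining two lemmas serve the non-separable construction. The first
gives a norm with a single exceptional line.

\begin{lemma}\label{lem:line}
Let $p$ be an LUR norm on a non-Schur space $X$, let $e\in S_p$, and let
$I$ be $[0,1]$ or $[-1,1]$. There are an equivalent wLUR norm
$q\leqslant p$, a weakly null sequence $(z_n)\subset S_p$, and a
continuous seminorm $\nu$ with kernel $\F e$, such that
\[
 \EL(q)\subset\F e,\qquad \nu(z_n)\to0,\qquad
 q(e+sz_n)\to q(e)\quad(s\in I).
\]
If $I=[0,1]$, then $q$ is MLUR.
\end{lemma}
\begin{proof}
Choose $f\in B_{X^*}$ with $f(e)=1$. The hyperplane $\ker f$ is not a
Schur space, so Lemma~\ref{lem:pointed} gives $(z_n)\subset\ker f$. Let
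$K=K((z_n),I)$ and $Y_m=\overline{\operatorname{span}}\{z_n:n\geqslant m\}$,
and put
\[
 \nu(v)=\sum_m2^{-m}\dist(v-f(v)e,Y_m).
\]
Then $\nu(z_n)\to0$. Also $\ker\nu=\F e$, because $\bigcap_mY_m=\{0\}$.
Let $\sigma$ be the norm whose unit ball is the closed convex hull of
$\T(e+K)\cup\frac12B_p$. Since $|f|\leqslant\sigma$, we have $\sigma=1$ on
$e+K$. Define
\[
 q^2=c\Bigl(|f|^2+\sigma^2+\nu^2+
 \sum_{k=1}^\infty2^{-k}\max\{p^2+k\nu^2,\,9|f|^2\}\Bigr),
\]
with $c>0$ so small that $q\leqslant p$. For fixed $k$ and $s\in I$, the
$k$th maximum equals $9$ at $e$, and at $e+sz_n$ for large $n$. Hence
$q(e+sz_n)\to q(e)$.

Let $(x_n)$ be $q^2$-extremal at $x\notin\F e$. For large $k$, the $k$th
maximum equals $p^2+k\nu^2$ near $x$. By (E1) and (E3), $(x+t(x_n-x))$ is
$p^2$-extremal for small $t>0$. So $x_n\to x$.

Now let $(x_n)$ be $q^2$-extremal at $e$. By (E1), $f(x_n)\to1$,
$\sigma(x_n)\to1$ and $\nu(x_n)\to0$. Consider a convex combination
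$v=\alpha b+\sum_i\alpha_i\lambda_i(e+k_i)$, with $b\in\frac12B_p$,
$\lambda_i\in\T$ and $k_i\in K$. We have
\[
 \xi:=1-\Rea f(v)\geqslant\frac\alpha2
 +\frac12\sum_i\alpha_i|1-\lambda_i|^2.
\]
Since $\sum_i\alpha_ik_i\in K$, the Cauchy--Schwarz inequality gives
\[
 \dist(v-e,K)\leqslant2\alpha+2\sum_i\alpha_i|1-\lambda_i|
 \leqslant4\xi+2\sqrt{2\xi}.
\]
The resulting estimate extends to $B_\sigma$ by continuity. Applied to
$x_n/\sigma(x_n)$, it gives $\dist(x_n-e,K)\to0$. Thus $(x_n-e)$ is
relatively weakly compact. Its weak cluster points lie in
$\ker f\cap\ker\nu=\{0\}$, so $x_n\weakto e$. If $I=[0,1]$, then $K$ is
pointed, and (E2) shows that $q$ is MLUR at $e$.
\end{proof}

The second lemma shows that sufficiently sparse modifications of a norm
create no new extremal sequences in the limit.

\begin{lemma}\label{lem:gluing}
Let $0<\rho_{i+1}\leqslant\rho_i/5$, and let $\Gamma_i\subset S_p$ satisfy
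$\angle(a,b)\geqslant5\rho_i$ for distinct $a,b\in\Gamma_i$. Let
$N_0\leqslant N_1\leqslant\dots$ be norms converging pointwise to an
equivalent norm $N$. Suppose that $N_i(v)=N_{i-1}(v)$ whenever
$\angle(v,a)\geqslant\rho_i$ for all $a\in\Gamma_i$. If $(x_n)$ is
$N^2$-extremal at $x\neq0$ and $\inf_np(x_n-x)>0$, then $(x_n)$ is
$N_j^2$-extremal at $x$ for all large $j$.
\end{lemma}
\begin{proof}
Consider a compact segment in $X\setminus\{0\}$ of $\angle$-diameter
greater than $4\rho_i$. Suppose it contains a point $v$ with
$\angle(v,a)<\rho_i$ for some $a\in\Gamma_i$. Then it has a subsegment on
which $\angle(\cdot,a)$ has range $[\rho_i,2\rho_i]$. This subsegment is
at distance at least $\rho_i$ from all of $\Gamma_i$, and its diameter is
at least $\rho_i$. So in every case there is a compact subsegment of
diameter greater than $4\rho_{i+1}$ on which $N_i=N_{i-1}$. Iterating and
intersecting, we see that every segment of diameter greater than
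$4\rho_{j+1}$ contains a point at which $N=N_j$.

Put $u_n=x+\frac13(x_n-x)$ and $v_n=x+\frac23(x_n-x)$. By (E2) and (E3),
$N$ tends to $N(x)$ uniformly on the segments $[x,x_n]$. We claim that
$\liminf\angle(u_n,v_n)>0$. Otherwise $v_n-\lambda_nu_n\to0$ along a
subsequence, for some scalars $\lambda_n$. Then $|\lambda_n|\to1$, and
$N(u_n+v_n)\to2N(x)$ gives $|1+\lambda_n|\to2$. Hence $\lambda_n\to1$ and
$v_n-u_n\to0$, contrary to the hypothesis.

Let $j$ satisfy $4\rho_{j+1}<\liminf\angle(u_n,v_n)$. For large $n$ there
is a point $y_n=x+s_n(x_n-x)$, with $s_n\in[\frac13,\frac23]$, at which
$N=N_j$. Since $N_j\leqslant N$,
\[
 \begin{split}
 &(1-s_n)N_j(x)^2+s_nN_j(x_n)^2-N_j(y_n)^2\\
 &\qquad\leqslant(1-s_n)N(x)^2+s_nN(x_n)^2-N(y_n)^2\longrightarrow0.
 \end{split}
\]
Now apply (E3).
\end{proof}

\section{The constructions and their consequences}

\begin{proof}[Proof of Theorem~\ref{thm:approximation}]
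Let smoothness refer to all those of the four properties which $p$ has.
Choose $\tau\in(0,\frac12]$ with $e^\tau(1-\tau)^{-1}\leqslant1+\eta$, and
let $\Omega$ be as in Lemma~\ref{lem:average}. Write $A$ and $D$ as
increasing unions of compact sets $A_i'\subset D_i'$. Put
$A_i=\Omega A_i'$ and $D_i=\Omega D_i'$. These sets still have unions $A$
and $D$.

Let $\Theta=\{\theta_k:k\in\N\}$ and $(t_i)$ be given by
Lemma~\ref{lem:tests}. Let $d_0$ be given by Lemma~\ref{lem:distance} for
$C=\{0\}$ and $\varepsilon=\tau/2$. After decreasing each $t_i$, we may
assume that $d_0$ is $(i,t_i)$-flat too. By (S2) and (S3), there are
$c_k>0$ such that
\[
 \Phi=d_0+c_0\|T\cdot\|^2+\sum_{k=1}^\infty c_k\theta_k^2
\]
converges uniformly on bounded sets and satisfies the hypotheses of
Lemma~\ref{lem:average}. The function $\Phi$ is $(i,t_i)$-flat for every
$i$. Let $N$ be the resulting smooth norm. Then
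$p\leqslant N\leqslant(1+\eta)p$.

Let $x\in D\cap S_N$. For large $i$ we have $\Omega x\subset D_i$ and
$I_i(\lambda x)=I(x)$ for all $\lambda\in\Omega$. Fix such an $i$. As
$R_n$ is linear, Lemma~\ref{lem:average}(1) yields
\[
 N(x+sR_nx)\longrightarrow1\qquad(s\in t_iI(x)).
\]
The choices $s=t_i$ and $s=t_i/2$, together with \eqref{eq:lower}, show
that $N$ is not LUR at $x$. If $x\in A$, the choices $s=\pm t_i$ show that
$N$ is not MLUR at $x$. Thus $D\subset\EL(N)$ and $A\subset\EM(N)$.

Now let $(x_n)$ be $N^2$-extremal at an arbitrary $x\in S_N$. By
Lemma~\ref{lem:average}(2), every subsequence has a further subsequence
along which $(\lambda x_n)$ is $\Phi$-extremal at $\lambda x$, for some
$\lambda\neq0$. By (E1), Lemma~\ref{lem:tests}(2) applies to it. Divide by
$\lambda$, using \eqref{eq:K} and $I(\lambda x)=I(x)$. We conclude, for
the whole sequence, that $x_n\weakto x$ and that
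\begin{equation}\label{eq:localisation}
 \dist\bigl(x_n-x,K(x,I(x))\bigr)\longrightarrow0
 \qquad\text{if }x\notin A.
\end{equation}
Hence $N$ is wLUR. For $x\notin D$, \eqref{eq:localisation} says that
$x_n\to x$, so $\EL(N)=D$. If $x\in D\setminus A$ and $N(x\pm h_n)\to1$,
then (E2) and \eqref{eq:localisation} give
$\dist(\pm h_n,K(x,[0,1]))\to0$. This set is pointed, so $h_n\to0$.
Therefore $\EM(N)=A$.

Finally, suppose that $x_n,y_n\in S_N$ and $N(x_n+y_n)\to2$.
Lemma~\ref{lem:average}(2) and (E1) give $T(x_n-y_n)\to0$. If $X^*$ is
separable, then $(f_l)$ is norm dense in $B_{X^*}$, and so
$x_n-y_n\weakto0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be an equivalent norm, let $(u_l)$ be dense in $B_r$, and let
$\varepsilon>0$. The formula
\begin{equation}\label{eq:UG}
 p^*(g)^2=r^*(g)^2+\varepsilon\sum_l2^{-l}|g(u_l)|^2\qquad(g\in X^*)
\end{equation}
defines a weak$^*$ uniformly rotund dual norm. By \v Smulyan's duality
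\cite[Section~II.6]{DGZ}, its predual norm $p$ is uniformly G\^ateaux
smooth. Theorem~\ref{thm:approximation} applied to $p$ shows that (1)
implies (4). The cone $D=\operatorname{span}\{u_l:l\in\N\}\setminus\{0\}$
is dense and $\sigma$-compact. Taking $A=D$ in (4) gives (2), and taking
$A=\varnothing$ gives (3). Each of (2) and (3) provides a weakly
convergent sequence which is not norm convergent, and so implies (1).
\end{proof}

\begin{corollary}\label{cor:density}
Let $A\subset D$ be $\sigma$-compact cones in a separable non-Schur space.
Every equivalent norm is a limit, uniformly on bounded sets, of uniformly
G\^ateaux smooth wLUR norms $N$ with $\EM(N)=A$ and $\EL(N)=D$.
\end{corollary}
\begin{proof}
The norm given by \eqref{eq:UG} satisfies
$p\leqslant r\leqslant\sqrt{1+\varepsilon}\,p$. Apply
Theorem~\ref{thm:approximation} with $\eta=\varepsilon$, and let
$\varepsilon\to0$.
\end{proof}

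\begin{proof}[Proof of Theorem~\ref{thm:general}]
Each of (2) and (3) excludes the Schur property. A real space with a wLUR
norm has an equivalent LUR norm, by the theorem of Molt\'o, Orihuela,
Troyanski, and Valdivia \cite{MOTV}. In the complex case, the quadratic
mean of such a norm over rotations is a complex LUR norm
\cite[Lemma~2.1]{DK}. So (2) and (3) each imply (1).

Assume (1). The union over $i$ of maximal $1/i$-separated sets of lines
gives a dense $\sigma$-discrete cone. It therefore suffices to prove the
last assertion of the theorem. If $r$ is any equivalent norm and $r_0$ is
LUR, then $(r^2+\varepsilon r_0^2)^{1/2}$ is LUR by (E1). Thus we need
only approximate a given LUR norm $p$. Fix $\eta>0$.

Choose disjoint sets $\Gamma_i\subset S_p\cap D$ whose union contains
exactly one vector from each line of $D$, and numbers $\rho_i$, satisfying
the first sentence of Lemma~\ref{lem:gluing}. For $a\in\Gamma_i$ put
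$V_a=\{v\neq0:\angle(v,a)<\rho_i\}$. Apply Lemma~\ref{lem:line} at $a$,
with $I_a=[-1,1]$ if $a\in A$ and $I_a=[0,1]$ otherwise. This gives $q_a$,
$\nu_a$ and $(z^a_n)$. We construct wLUR norms
$p=N_0\leqslant N_1\leqslant\dots$ such that
\begin{equation}\label{eq:induction}
 \EL(N_l)\subset\F\Gamma_1\cup\dots\cup\F\Gamma_l,\qquad
 \EM(N_l)\subset A.
\end{equation}

Suppose that $N_{l-1}$ has been defined, and let $b\in\Gamma_l$. Choose
$g_b\in X^*$ with $|g_b|\leqslant N_{l-1}$ and $g_b(b)=N_{l-1}(b)$. For
$\varepsilon_b>0$ put
\[
 G_b=|g_b|^2+\varepsilon_bq_b^2,\qquad U_b=\{v:G_b(v)>N_{l-1}(v)^2\}.
\]
The set $U_b$ is an open cone containing $b$. If $v\in U_b$ and
$N_{l-1}(v)=1$, then $|g_b(v)|^2>1-\varepsilon_b$. Since $N_{l-1}$ is LUR
at $b$, it follows that $\sup_{v\in U_b}\angle(v,b)\to0$ as
$\varepsilon_b\to0$. For each $i<l$, at most one $a\in\Gamma_i$ has
$V_a\cap V_b\neq\varnothing$, and $\nu_a(b)>0$ for this $a$. We can
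therefore fix $\varepsilon_b\leqslant2^{-l}\eta$ so small that
$U_b\subset V_b$ and
\begin{equation}\label{eq:protect}
 \varepsilon_bp\leqslant2^{-l}\nu_a\quad\text{on }U_b\cap V_a
 \qquad(a\in\Gamma_1\cup\dots\cup\Gamma_{l-1}).
\end{equation}
Let $N_l^2$ be the supremum of $N_{l-1}^2$ and the functions $G_b$,
$b\in\Gamma_l$. Then $N_l$ is a norm and
$N_l^2\leqslant N_{l-1}^2+2^{-l}\eta p^2$.

We check the inductive requirements at a point $x\neq0$. If $x\in\F b$
with $b\in\Gamma_l$, then $N_l^2=G_b$ near $x$. By (E1)--(E3), $N_l$ is
wLUR at $x$, and it is MLUR at $x$ if $b\notin A$. Suppose that
$x\notin\F\Gamma_l$. On some ball about $x$, the function $N_l^2$ equals
either $N_{l-1}^2$ or $\max\{N_{l-1}^2,G_b\}$ for a single $b$. Let
$(x_n)$ be $N_l^2$-extremal at $x$, with $\inf_np(x_n-x)>0$. By (E3) we
may contract it towards $x$ so that it lies in this ball. If $N_l^2=G_b$
at infinitely many of the midpoints $(x+x_n)/2$, then a subsequence is
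$G_b$-extremal. This is impossible, as $q_b$ is LUR at $x$. Hence
$N_l=N_{l-1}$ at all but finitely many midpoints, and $(x_n)$ is
$N_{l-1}^2$-extremal. By (E2), failure of wLUR, LUR or MLUR at $x$ is
always witnessed by extremal sequences bounded away from $x$. So each of
these properties at $x$ passes from $N_{l-1}$ to $N_l$. This completes the
induction.

Let $N=\lim_lN_l$. Then $p\leqslant N\leqslant\sqrt{1+\eta}\,p$. By
Lemma~\ref{lem:gluing}, the one or two sequences witnessing a failure of
wLUR, LUR or MLUR for $N$ would witness the same failure for some $N_j$.
Thus $N$ is wLUR, and \eqref{eq:induction} gives $\EL(N)\subset D$ and
$\EM(N)\subset A$.

For the reverse inclusions, let $a\in\Gamma_i$. On $U_a$ we have
$N_i^2=G_a$. For $l>i$, the difference $N_l^2-N_{l-1}^2$ is at most
$\varepsilon_bp^2$ on each $U_b$ with $b\in\Gamma_l$, and vanishes
elsewhere. Summing with the help of \eqref{eq:protect} gives
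\[
 G_a\leqslant N^2\leqslant G_a+\nu_a\,p\qquad\text{on }U_a.
\]
For sufficiently small $s\in I_a$, all the points $a+sz^a_n$ lie in $U_a$.
Lemma~\ref{lem:line} gives $G_a(a+sz^a_n)\to G_a(a)$ and
$\nu_a(a+sz^a_n)\to0=\nu_a(a)$. Hence $N(a+sz^a_n)\to N(a)$. So $N$ is not
LUR at $a$, and it is not MLUR at $a$ if $a\in A$.
\end{proof}

Let $1=w_1\geqslant w_2\geqslant\dots>0$ satisfy $w_i\to0$ and
$\sum w_i=\infty$. The space $d(w,1)$ consists of the null sequences $x$
with $\|x\|=\sum_ix_i^*w_i<\infty$, where $(x_i^*)$ is the non-increasing
rearrangement of $(|x_i|)$. Its unit vectors form a boundedly complete
basis. The last step in the proof of (1) below is the standard
block-basis argument for these spaces; see \cite{ACL}.

\begin{proof}[Proof of Theorem~\ref{thm:category}]
(1) A sum of $n$ distinct unit vectors with unimodular coefficients has
norm $w_1+\dots+w_n=o(n)$. So the basis is weakly null, and the Schur
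property fails.

Let $N$ be an equivalent wLUR norm. For $\varepsilon>0$, let
$C_\varepsilon$ be the set of $x$ with the following property: for every
$\delta>0$, each weak neighbourhood of zero contains some $h$ with
$\|h\|=\varepsilon$ and $N(x+h)<N(x)+\delta$. This set is norm closed. By
convexity, $C_\varepsilon\subset C_t$ for $0<t\leqslant\varepsilon$. We
have
\[
 \EL(N)=\bigcup_kC_{1/k}\setminus\{0\}.
\]
Indeed, the inclusion from left to right follows from wLUR and convexity.
For the converse, choose vectors $h$ on which a supporting functional at
$x$ tends to zero; the points $x+h$ then form an extremal sequence. By
Baire's theorem and homogeneity, it remains to show that each
$C_\varepsilon$ has empty interior.

Suppose that $C_\varepsilon$ contains the closed ball of radius $r>0$
about some $x\neq0$. Choose $f\in X^*$ with $|f|\leqslant N$ and
$f(x)=N(x)$. Fix $n$ and put $t=\min\{\varepsilon,r,1/n\}$. Starting from
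$u_0=0$, and continuing as long as $\|u_{i-1}\|\leqslant r$, choose $h_i$
and set $u_i=u_{i-1}+h_i$ so that
\[
 \|h_i\|=t,\qquad |f(h_i)|<\frac{2^{-i}}n,\qquad
 N(x+u_i)<N(x+u_{i-1})+\frac{2^{-i}}n.
\]
This is possible because $x+u_{i-1}\in C_t$. We can also require finitely
many coordinates of $h_i$ to be as small as we wish. After a small
perturbation, we may therefore take the $h_i$ to be successive finite
blocks, starting beyond any given coordinate. The process stops, since the
basis is boundedly complete. Let $v_n$ be the last $u_i$. Then
\[
 r<\|v_n\|\leqslant2r,\qquad\|v_n\|_\infty\leqslant\frac1n,\qquad
 |f(v_n)|\leqslant\frac1n,\qquad N(x+v_n)\leqslant N(x)+\frac1n,
\]
and we can arrange that the $v_n$ are disjointly supported. The last two
inequalities give $N(x+v_n)\to N(x)$ and $N(2x+v_n)\to2N(x)$. Hence
$v_n\weakto0$.

On the other hand, pass to a subsequence such that
$m_n\|v_n\|_\infty\leqslant r/2$, where $m_n$ is the total size of the
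supports of the terms preceding $v_n$. Assign the weights
$w_{m_n+1},w_{m_n+2},\dots$ to the non-zero coordinates of $v_n$, in
decreasing order of modulus, and give them the conjugate signs. No weight
is used twice, so this defines a functional $g$ of norm at most one. It
satisfies
\[
 g(v_n)=\sum_i(v_n)_i^*w_{m_n+i}\geqslant\sum_{i>m_n}(v_n)^*_iw_i
 \geqslant\|v_n\|-m_n\|v_n\|_\infty\geqslant\frac r2,
\]
a contradiction.

(2) Here smoothness means uniform G\^ateaux smoothness. Let $Y\subset X$
be closed and infinite-dimensional, with $Y^*$ separable, and let
$\pi\colon X\to X/Y$ be the quotient map. By \eqref{eq:UG} there are
smooth norms $p$ on $X$ and $r$ on $X/Y$. Choose $(y_l)$ dense in $X/Y$,
and $(g_l)\subset X^*$ whose restrictions are dense in $Y^*$. Choose
$z_n\in S_p\cap Y$ annihilated by $g_1,\dots,g_n$; then $z_n\weakto0$.
Take $\tau=\frac12$ and a dense $\sigma$-compact cone $D$. Define $D_i$
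and $d_0$ as in the proof of Theorem~\ref{thm:approximation}, and let
$r_i$ be the radii attached to $d_0$. The square of a smooth norm is a
smooth function. So by (S3), for suitable $c_l>0$,
Lemma~\ref{lem:average} applies to
\[
 \Phi(v)=d_0(v)+\sum_lc_l\bigl(|g_l(v)|^2+r(\pi v-y_l)^2\bigr)
\]
and gives a smooth norm $N$.

Let $(x_n)$ be $\Phi$-extremal at $x$. By (E1), $g_l(x_n-x)\to0$ and
$r(\pi x_n-y_l)\to r(\pi x-y_l)$ for all $l$. Density of $(y_l)$ gives
$\pi x_n\to\pi x$. Hence $x_n-x$ is a norm null perturbation of a bounded
sequence in $Y$ on which every $g_l$ tends to zero. Thus $x_n\weakto x$,
and $N$ is wLUR by Lemma~\ref{lem:average}(2).

Let $a\in D\cap S_N$, and choose $i$ with $\Omega a\subset D_i$. Suppose
that $x\in S_N$, $p(x-a)<r_i/4$ and $|s|\leqslant r_i/4$. Then
$\lambda(x+sz_n)\in D_i+r_iB_p$ for all $\lambda\in\Omega$. Since
$\pi z_n=0$, we obtain $\Phi(\lambda(x+sz_n))\to\Phi(\lambda x)$. By
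Lemma~\ref{lem:average}(1), $N$ is not MLUR at $x$. Such points $x$ form a
dense open subset of $S_N$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:category}(2), `nowhere dense' cannot be replaced by
`absent'. As noted in \cite{DBPS}, every equivalent ball in a space with
the Radon--Nikod\'ym property has strongly exposed points, and the norm is
MLUR at each of them. We have not determined exactly which spaces carry a
wLUR norm $N$ with $\EL(N)$ of second category. The proof of
Theorem~\ref{thm:general} uses ordinary maxima, and we claim no smoothness
in the non-separable case.
\end{remark}

\end{document}
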